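# Symmetric graphical models are undirected or bidirected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeghi proved that an exchangeable random network faithful to a chain mixed graph has one of six independence structures. We prove this for arbitrary graphs with lines, arrows, arcs and dotted lines, allowing feedback cycles, latent variables and selection. For graphs without dotted lines we extend the classification to every primitive symmetry group. In particular, exchangeable $k$-uniform hypergraphs on $n>2k$ nodes have exactly $2^{k+1}-2$ such structures, and all of them occur. We also give a necessary and sufficient condition for a strictly positive exchangeable binary network to be faithful to a graph. Finally, we determine all independence structures of exchangeable vectors, graphical or not.

## 1. Introduction

### 1.1 Definitions

Let $V$ be a finite set. Juxtaposition denotes disjoint union. An *independence model* $\mathcal J$ is a set of statements $A\perp B\mid C$ about disjoint subsets of $V$. All our models are semigraphoids, so inclusions between them can be checked on *elementary* statements $u\perp v\mid C$ [14]. We use five further properties.

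- *Intersection:* $A\perp B\mid CD$ and $A\perp D\mid CB$ imply $A\perp BD\mid C$. A semigraphoid with this property is a *graphoid*. Strictly positive distributions give graphoids.
- *Composition:* $A\perp B\mid C$ and $A\perp D\mid C$ imply $A\perp BD\mid C$.
- *Singleton-transitivity:* $u\perp v\mid C$ and $u\perp v\mid Cw$ imply $u\perp w\mid C$ or $v\perp w\mid C$.
- *Upward stability:* $u\perp v\mid C$ implies $u\perp v\mid Cw$.
- *Downward stability:* $u\perp v\mid Cw$ implies $u\perp v\mid C$.

The *skeleton* of $\mathcal J$ joins $u$ and $v$ when no statement $u\perp v\mid C$ holds.

A simple graph $H$ on $V$ defines two models with skeleton $H$. In the *undirected* model $\mathcal U(H)$, we have $u\not\perp v\mid C$ iff some $u$–$v$ path avoids $C$. In the *bidirected* model $\mathcal B(H)$, we have $u\not\perp v\mid C$ iff some $u$–$v$ path has all its inner vertices in $C$. The first model is upward-stable and the second is downward-stable.

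A *mixed graph* is any finite loopless multigraph with lines ($-$), arrows ($\to$), arcs ($\leftrightarrow$) and dotted lines. No acyclicity is assumed. We use the separation criterion of Lauritzen and Sadeghi [8].

- A *section* of a walk is a maximal subwalk made of solid lines, possibly a single vertex.
- An inner section is a *collider* if both flanking edges have arrowheads at it, or if one has an arrowhead at it and the other is dotted. All other sections, including the end sections, are non-colliders.
- A walk *connects given $D$* if every collider meets $D$ and every non-collider avoids $D$.

Let the vertices of a mixed graph $G$ consist of the *observed* set $V$, a *selection* set $S$, and any number of latent vertices. The model $\mathcal J(G)$ on $V$ contains $A\perp B\mid C$ iff no walk between $A$ and $B$ connects given $CS$. We call such models *graphical*. They include the models of ancestral graphs, of LWF, AMP and regression chain graphs, and of cyclic directed graphs under $d$-separation. A distribution is *faithful* to $G$ if its independence model equals $\mathcal J(G)$.

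A *dyad* is a two-element subset of a set of $n\ge2$ nodes. An *exchangeable network* is a family of random variables indexed by the dyads whose law is invariant under $S_n$. The graph $L_n$ joins dyads that share a node. Its complement $L_n^c$ joins disjoint dyads.

### 1.2 Previous results

Lauritzen, Rinaldo and Sadeghi [7] showed that the skeleton of an exchangeable network is empty, complete, $L_n$ or $L_n^c$. The strongest further results that I know of are those of Sadeghi [12].

1. Suppose an exchangeable network is faithful to a *chain mixed graph*, meaning a mixed graph without dotted lines or semi-directed cycles. Then its model is $\mathcal U(H)$ or $\mathcal B(H)$ for one of these four graphs. These are the six regimes of [12, Theorem 2].
2. Under additional hypotheses on minimal or maximal separators, faithfulness is equivalent to intersection and composition [12, Theorems 3–5].
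3. An exchangeable vector is faithful to a graph iff it satisfies intersection and composition [12, Theorem 1].

The proof of the first result passes to an equivalent graph in which every missing edge corresponds to a separation. This is impossible for general mixed graphs. Meek and Sadeghi [9] show that, without dotted lines, it can be done only for graphs equivalent to acyclic ones. The feedback graph $u\to a\rightleftarrows b\leftarrow v$ is a standard example where it fails; see [10].

The hypotheses in the second result are restrictive. For the undirected graph $L_n$, they require every minimal separator $C$ of $ij$ and $kl$ to be invariant under $(k\,m)(l\,h)$ whenever $mh\notin C\cup\{ij,kl\}$. For $n\ge6$, the neighbourhood of $kl$ violates this requirement. So no distribution with model $\mathcal U(L_n)$ satisfies them.

Without any symmetry, the undirected models are the singleton-transitive upward-stable graphoids. The bidirected models are the singleton-transitive downward-stable compositional semigraphoids [11].

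### 1.3 New results

**Theorem 1.** *Every $S_n$-invariant graphical model on the dyads equals $\mathcal U(H)$ or $\mathcal B(H)$, where $H$ is empty, complete, $L_n$ or $L_n^c$. Each of these is the model of a strictly positive exchangeable binary network. For $n\ge5$ there are exactly six such models.*

A transitive permutation group is *primitive* if it preserves no nontrivial partition.

**Theorem 2.** *Let $\Gamma$ act primitively on $V$, where $|V|\ge 2$, with $r$ orbits on unordered pairs. The $\Gamma$-invariant models of mixed graphs without dotted lines are exactly the models $\mathcal U(H)$ and $\mathcal B(H)$ with $H$ invariant under $\Gamma$. There are $2^{r+1}-2$ of them. Each is the model of a strictly positive $\Gamma$-invariant binary distribution.*

In both theorems only the model is assumed invariant. The graph $G$ need not have any symmetry. For $n>2k$, the action of $S_n$ on $k$-subsets is primitive with $r=k$. This gives the count $2^{k+1}-2$ for hypergraphs.

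**Theorem 3.**

*(a) A binary random vector is faithful to a bidirected graph iff it is compositional and downward-stable.*

*(b) A strictly positive exchangeable binary network is faithful to an undirected graph iff it is upward-stable.*

*(c) A strictly positive exchangeable binary network is faithful to some mixed graph iff it is compositional and is upward- or downward-stable.*

Thus neither singleton-transitivity nor a hypothesis on the form of separators is needed. It is sometimes stated, for example in [11, 12], that binary distributions are always singleton-transitive. This is false when $C\neq\emptyset$. Given $c=0$, let $u,w$ be dependent and let $v$ be independent of the pair. Given $c=1$, exchange the roles of $u$ and $v$. Then $u\perp v\mid c$ and $u\perp v\mid cw$, but $u\not\perp w\mid c$ and $v\not\perp w\mid c$. So Theorem 3 needs a separate argument.

The model of an exchangeable vector $(X_1,\dots,X_n)$, $n\ge2$, is determined by
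$$\Lambda=\{k\in\{0,\dots,n-2\}: X_1\perp X_2\mid X_3,\dots,X_{k+2}\}.$$

**Theorem 4.** *The sets $\Lambda$ that occur are exactly the empty set and the intervals $\{s,\dots,t\}$ with $0\le s\le t\le n-2$. For countable state spaces, they are exactly the empty set and the intervals with $s\le1$. Hence exchangeable $n$-vectors have exactly $\binom n2+1$ independence models, and discrete ones have exactly $2n-2$.*

Section 5 shows that several hypotheses in Theorems 2 and 3 cannot be dropped.

## 2. Four lemmas

For $T\subseteq V$, let $H_T$ be the graph on $T$ that joins $u,v$ when $u\not\perp v\mid T\setminus\{u,v\}$. We use two standard facts.

**(F1)** In a graphoid, separation in $H_T$ implies independence. This is due to Pearl and Paz; see [6, Theorem 3.7].

**(F2)** If $\mathcal J$ is compositional and $u\perp v\mid\emptyset$ for all non-edges $uv$ of $H$, then $\mathcal B(H)\subseteq\mathcal J$; see [4, 11].

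To check (F2), suppose $u\perp v\mid C$ in $\mathcal B(H)$. Split $Cuv$ into sets $A\ni u$ and $B\ni v$ with no edges between them. Composition gives $A\perp B\mid\emptyset$, and weak union gives $u\perp v\mid C$.

**Lemma 5.** *Every graphical model is a singleton-transitive compositional graphoid.*

*Proof.* Separation in any mixed graph is a compositional graphoid [8, Theorem 1]. Restricting to $V$ and adding $S$ to all conditioning sets preserves this.

For singleton-transitivity we adapt [11, Proposition 2]. Suppose $u\not\perp w\mid C$ and $v\not\perp w\mid C$, and put $D=CS$. Take shortest walks from $u$ to $w$ and from $v$ to $w$ that connect given $D$. On each, $w$ occurs in a non-collider only as the last vertex, since otherwise we could stop earlier.

Join the two walks at $w$. The merged section avoids $D$, and the other sections keep their types. The new walk connects given $Dw$ if the merged section is a collider, and given $D$ otherwise. ∎

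Call an ordered pair $(w,x)$ of distinct elements of $V$ *monotone* if
$$u\perp v\mid C,\quad x\in Cuv,\quad w\notin Cuv\quad\Longrightarrow\quad u\perp v\mid Cw .$$

**Lemma 6.** *Let $\mathcal J$ be a singleton-transitive graphoid. Suppose that for every nonempty $T\subsetneq V$ there is a monotone pair $(w,x)$ with $x\in T$ and $w\notin T$. Then $\mathcal J=\mathcal U(H_V)$.*

*Proof.* For a graph $H$ on a superset of $T$, let $\pi_TH$ join $u,v\in T$ when some $u$–$v$ path in $H$ has no inner vertex in $T$. The conclusion says that $H_T=\pi_TH_V$ for all nonempty $T$. The inclusion $H_T\subseteq\pi_TH_V$ is (F1). We prove the reverse inclusion by downward induction on $|T|$. It is trivial for $T=V$.

For $T\ne V$, choose $(w,x)$ as in the hypothesis. Let $u,v$ be non-adjacent in $H_T$, and put $C=T\setminus\{u,v\}$. Then $u\perp v\mid C$, and monotonicity gives $u\perp v\mid Cw$. By singleton-transitivity we may assume $u\perp w\mid C$. Contraction gives $u\perp vw\mid C$, so $u\perp w\mid Cv$.

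Hence $u$ is adjacent to neither $v$ nor $w$ in $H_{Tw}$, and $uv\notin\pi_TH_{Tw}$. By induction,
$$\pi_TH_V=\pi_T\pi_{Tw}H_V=\pi_TH_{Tw}\subseteq H_T. \qquad ∎$$

The next lemma is standard in permutation group theory.

**Lemma 7.** *Let $\Gamma$ be transitive on $V$ and let $w\ne x$. Suppose the graph with edges $\{\gamma w,\gamma x\}$, $\gamma\in\Gamma$, is connected. Then for every nonempty $T\subsetneq V$ some $\gamma$ has $\gamma x\in T$ and $\gamma w\notin T$. If $\Gamma$ is primitive, this graph is always connected.*

*Proof.* The digraph with edges $(\gamma x,\gamma w)$ is vertex-transitive, so all its in-degrees and out-degrees are equal. Thus as many edges leave $T$ as enter it. By connectedness this number is positive. For the last claim, the components form an invariant partition. ∎

A vertex $w$ of a mixed graph is *anterior* to $y\neq w$ if some path from $w$ to $y$ consists of solid lines and forward arrows. The next lemma is the usual rerouting argument for connecting walks; compare ordered upward stability in [11]. It needs no acyclicity.

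**Lemma 8.** *Let $w\notin Duv$ be anterior to a vertex of $Duv$. If some $u$–$v$ walk connects given $Dw$, then some $u$–$v$ walk connects given $D$.*

*Proof.* Let $\omega$ connect given $Dw$. Call a collider of $\omega$ *bad* if it avoids $D$. Bad colliders contain $w$. If there are none, we are done. Let $\sigma$ be a shortest anterior path from $w$ to $Duv$, and let $y$ be its last vertex.

Suppose $y\in D$. In each bad collider, insert $\sigma$ and its reverse at one occurrence of $w$. If $\sigma$ consists of lines, the collider now contains $y$. Otherwise it is replaced by one collider containing $y$ and several other sections. Each of these others avoids $D$ and has an arrow pointing out of it, so it is a non-collider. The new walk connects given $D$.

If $y\notin D$, we may assume $y=v$. Follow $\omega$ from $u$ to an occurrence of $w$ in the first bad collider, and then follow $\sigma$. From that occurrence on, every section avoids $D$, and is either last or left by a forward arrow. This walk connects given $D$. ∎

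## 3. Proofs of Theorems 1 and 2

The idea is that one anterior relation between observed vertices gives one monotone pair. Symmetry and Lemma 6 then force the whole model to be undirected.

**Proposition 9.** *Let $\mathcal J=\mathcal J(G)$ have skeleton $H$ and be invariant under a transitive group $\Gamma$. Then $\mathcal J$ equals $\mathcal U(H)$ or $\mathcal B(H)$ in each of the following cases.*

*(a) $\Gamma$ is primitive and $G$ has no dotted lines.*

*(b) $H$ is connected and $\Gamma$ is transitive on ordered pairs of adjacent vertices of $H$.*

*(c) Every component of $H$ is complete.*

*Proof.* The group $\Gamma$ maps monotone pairs to monotone pairs. Whenever Lemma 6 applies, comparing skeletons gives $H_V=H$.

**Step 1: an observed vertex anterior to $S$.** Suppose $w\in V$ is anterior to a vertex of $S$. By Lemma 8, $(w,x)$ is monotone for every $x$. By transitivity all pairs are monotone, and Lemma 6 gives $\mathcal J=\mathcal U(H)$.

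Assume from now on that there is no such $w$. Then a section containing an observed vertex avoids $S$. This has the following consequence.

> **(†)** Let a walk connect given $CS$, where $C\subseteq V$. If a subwalk joins distinct observed vertices $x,z$ and has no observed inner vertex, then $xz\in H$.

Indeed, the end sections of the subwalk avoid $S$. Its inner sections keep their types and contain no observed vertex. So it connects given $C'S$ for every $C'\subseteq V\setminus\{x,z\}$.

By (†), vertices in different components of $H$ are independent given every set. This proves case (c). We now assume (a) or (b).

**Step 2: an observed vertex anterior to another.** Suppose there is an anterior path between observed vertices. Take a shortest one, from $w$ to $x$. It has no colliders and no inner vertex in $VS$, so $wx\in H$. By Lemma 8, $(w,x)$ is monotone. In both (a) and (b), the orbit of $\{w,x\}$ is a connected graph. Lemmas 7 and 6 give $\mathcal J=\mathcal U(H)$.

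**Step 3: the remaining graphs.** We may now assume:

> **(∗)** No observed vertex is anterior to another vertex of $VS$.

In particular, a section containing an observed vertex contains no other vertex of $VS$.

Call a walk *reduced* if each endpoint occurs on it only once. Let a walk between observed vertices $u,v$ connect given $CS$. Cut it at the first occurrence of $v$ and at the last preceding occurrence of $u$. By (∗), the resulting reduced walk still connects.

> **(‡)** On a reduced connecting walk, no arrow points out of a section that contains an observed vertex.

To prove this, suppose an arrow points out of a section containing $x\in V$, and follow the walk in that direction. A section entered through an arrowhead is a collider, or is an end section, or is left by another forward arrow. So we reach a collider or an end section along lines and forward arrows.

That section contains a vertex of $CS$ or an endpoint, and by (∗) this vertex is $x$. But $x\notin CS$, because $x$ lies in a non-collider. Also $x$ cannot be that endpoint, because the walk is reduced. This proves (‡).

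**Step 4: case (a).** There are no dotted lines. So by (‡), every edge flanking an observed vertex's section on a reduced connecting walk has an arrowhead at that section. Observed inner vertices therefore lie in colliders, and hence belong to $C$. By (†), $u\not\perp v\mid C$ implies that $H$ has a $u$–$v$ path with all inner vertices in $C$.

Conversely, take such a path. For each of its edges, choose a reduced walk between the two ends that connects given $S$. By the previous paragraph, these walks have no observed inner vertices and have arrowheads at both end sections. Their concatenation connects given $CS$. Hence $\mathcal J=\mathcal B(H)$.

**Step 5: case (b).** If $\mathcal J$ is upward-stable, Lemma 6 gives $\mathcal J=\mathcal U(H)$. Otherwise there are $u,v,x,C$ with $u\perp v\mid C$ and $u\not\perp v\mid Cx$.

Take a $u$–$v$ walk that connects given $CxS$. It has a collider containing $x$, and at least one flanking edge has an arrowhead at this collider. Start at an occurrence of $x$ in the collider and follow the walk through that edge, up to the first observed vertex $z\ne x$. Call this subwalk $\eta$. Applying (†) after the last visit of $\eta$ to $x$ gives $xz\in H$.

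We claim that, for all $a\in V\setminus\{x,z\}$ and $C'\subseteq V\setminus\{a,x,z\}$,
$$a\not\perp x\mid C'\quad\Longrightarrow\quad a\not\perp z\mid C'x. \tag{1}$$
Take a reduced walk $\sigma$ from $a$ to $x$ that connects given $C'S$, and append $\eta$. We check the sections.

- By (∗), $\sigma$ has more than one section. By (‡), the edge entering its last section is dotted or has an arrowhead there. So the merged section is a collider, and it contains $x$.
- The other sections of $\sigma$ do not contain $x$ and keep their types.
- The inner sections of $\eta$ contain no observed vertex other than $x$. So replacing $CxS$ by $C'xS$ does not affect them.
- The last section contains $z$, so it avoids $C'xS$.

The concatenation therefore connects given $C'xS$, proving (1).

By (b), implication (1) holds for every ordered adjacent pair $(x,z)$. Now let $x_0,\dots,x_k$ be any path of $H$ whose inner vertices lie in a set $C\not\ni x_0,x_k$. Adjacency gives $x_0\not\perp x_1\mid C\setminus\{x_1,\dots,x_{k-1}\}$. Applying (1) successively gives $x_0\not\perp x_k\mid C$. Thus $\mathcal J\subseteq\mathcal B(H)$.

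By (F2), it remains to show that non-adjacent vertices are marginally independent. Suppose not. Among all walks that connect given $S$ and join two distinct non-adjacent observed vertices, choose a shortest one, $\omega$. Call its ends $u,v$.

If $y$ is an observed inner vertex of $\omega$, its section avoids $S$. Cutting at $y$ gives two shorter walks that connect given $S$. By minimality, $y$ differs from $u,v$ and is adjacent to both in $H$.

Since $uv\notin H$, some $C$ satisfies $u\perp v\mid C$. Since $\mathcal J\subseteq\mathcal B(H)$, this $C$ contains no common neighbour of $u$ and $v$. So $\omega$ avoids $C$ and connects given $CS$, a contradiction. ∎

**Lemma 10.** *For every simple graph $H$, both $\mathcal U(H)$ and $\mathcal B(H)$ are models of strictly positive binary distributions invariant under $\operatorname{Aut}H$.*

*Proof.* For $\mathcal U(H)$, take the Ising density proportional to $\exp(\beta\sum_{uv\in H}z_uz_v)$ on $\{\pm1\}^V$, with any $\beta>0$. It is strictly positive and log-supermodular, and $H_V=H$. Every strictly positive log-supermodular distribution has model $\mathcal U(H_V)$ [2, Section 6].

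For $\mathcal B(H)$ we use a determinantal process, whose Markov properties were studied in [13]. Let $A$ be the adjacency matrix of $H$. Put $K=\frac12I-\varepsilon A$ with $0<\varepsilon<1/(2|V|)$. The eigenvalues of $K$ lie in $(0,1)$, so there is a unique law on $\{0,1\}^V$ with
$$P(X_T\equiv1)=\det K_T\qquad(T\subseteq V),$$
and it is strictly positive [5]. It is invariant under $\operatorname{Aut}H$.

These determinants factor over sets with no edges between them. By inclusion–exclusion such sets are independent, so all statements of $\mathcal B(H)$ hold.

Suppose instead that a $u$–$v$ path lies inside $T=Cuv$. Then $K_T^{-1}=2\sum_{j\ge0}(2\varepsilon A_T)^j$ has a positive $(u,v)$ entry. Jacobi's identity gives
$$\det K_T\det K_C-\det K_{Cu}\det K_{Cv}=-(\det K_T)^2\big((K_T^{-1})_{uv}\big)^2\neq0 .$$
So $X_u$ and $X_v$ are dependent given $X_C\equiv1$. ∎

**Proof of Theorem 2.** The skeleton of an invariant model is invariant. The classification and the realizations therefore follow from Proposition 9(a) and Lemma 10.

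There are $2^r$ invariant graphs, and a model determines its skeleton. We have $\mathcal U(H)=\mathcal B(H)$ iff $H$ has no induced three-vertex path, that is, iff its components are complete. By primitivity, this happens only for the empty and complete graphs. This leaves $2\cdot2^r-2$ models. ∎

**Proof of Theorem 1.** The group $S_n$ is transitive on ordered pairs of distinct intersecting dyads, and on ordered pairs of disjoint dyads. So the skeleton is one of the four listed graphs. Proposition 9(b) covers $L_n$ for $n\ge4$ and $L_n^c$ for $n\ge5$. In all other cases the components are complete, and (c) applies. Lemma 10 gives the realizations. For $n\ge5$, the count is that of Theorem 2 with $r=2$. ∎

## 4. Proof of Theorem 3

The conditions in (a) and (b) are clearly necessary. Part (c) follows from (a), (b), Lemma 5 and Theorem 1. We prove sufficiency in (a) and (b).

### 4.1 The bidirected case

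**Lemma 11.** *Let $Y_0,\dots,Y_k$ be $\{0,1\}$-valued, with $k\ge1$. Suppose that $(Y_j)_{j<i}$ is independent of $(Y_j)_{j>i}$ for every $i$, and that each two consecutive variables are dependent. Then $Y_0\not\perp Y_k\mid Y_1,\dots,Y_{k-1}$.*

*Proof.* We use the determinantal representation of Borodin, Diaconis and Fulman [1], and recall its construction. Put $K_{i+1,i}=-1$, and $K_{ij}=0$ for $i\ge j+2$. Choose $K_{ij}$ for $i\le j$, recursively in $j-i$, so that
$$\det K_{\{i,\dots,j\}}=P(Y_i=\dots=Y_j=1).$$
This is possible because $K_{ij}$ has cofactor $1$ in this determinant.

For any $T$, the matrix $K_T$ is block triangular, with one block for each maximal interval of $T$. The independence hypothesis gives $\det K_T=P(Y_T\equiv1)$. In particular,
$$K_{i,i+1}=\operatorname{Cov}(Y_i,Y_{i+1})\ne0. \tag{2}$$

Let $M=\{1,\dots,k-1\}$ and suppose $Y_0\perp Y_k\mid Y_M$. Fix $Z\subseteq M$, and let $y\in\{0,1\}^M$ have zero set $Z$. Let $N$ be obtained from $K$ by subtracting $1$ from the diagonal entries indexed by $Z$. Inclusion–exclusion gives
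$$P(Y_M=y,\ Y_E\equiv1)=(-1)^{|Z|}\det N_{M\cup E}\qquad(E\subseteq\{0,k\}).$$
Conditional independence now yields
$$\det N\,\det N_M=\det N_{M\cup\{0\}}\det N_{M\cup\{k\}}.$$
This also holds when $P(Y_M=y)=0$.

By the Desnanot–Jacobi identity, the product of two minors of $N$ vanishes. One has rows $1,\dots,k$ and columns $0,\dots,k-1$. It is triangular with diagonal $-1$, so it is nonzero. Hence the other, with rows $0,\dots,k-1$ and columns $1,\dots,k$, is zero.

For $T\subseteq M$, let $a(T)$ be the minor of $K$ with rows $(0,T)$ and columns $(k,T)$. Expanding the vanishing minor gives
$$\sum_{Z'\subseteq Z}(-1)^{|Z'|}a(M\setminus Z')=0\qquad\text{for every }Z\subseteq M.$$
By induction on $|Z|$, every $a(T)$ is zero.

By (2), the digraph of nonzero off-diagonal entries of $K$ has a path from $0$ to $k$. Take a shortest one, $0=i_0,i_1,\dots,i_m=k$. The matrix $(K_{i_p,i_{q+1}})_{0\le p,q<m}$ is triangular with nonzero diagonal. So $a(\{i_1,\dots,i_{m-1}\})\ne0$, a contradiction. ∎

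**Proof of Theorem 3(a).** Let $H$ join the marginally dependent pairs. By (F2), $\mathcal B(H)\subseteq\mathcal J$. Suppose $u\perp v\mid C$ although some $u$–$v$ path has all its inner vertices in $C$. A shortest such path is induced, so its variables satisfy the hypotheses of Lemma 11. Downward stability makes its ends independent given its inner vertices, contradicting that lemma. ∎

### 4.2 The undirected case

**Lemma 12.** *For a strictly positive exchangeable binary network, the two ends of every induced path of $H_V$ are dependent given all dyads off the path.*

*Proof.* For two-vertex paths this is the definition of $H_V$. Consider an induced path $e_0,\dots,e_k$ with $k\ge2$. As $H_V$ is invariant, it is $L_n$ with $n\ge4$, or $L_n^c$ with $n\ge5$.

Identify $x\in\{0,1\}^V$ with a graph on the nodes, and write
$$\log p(x)=\sum_{F\subseteq V}\theta_F\prod_{e\in F}x_e .$$
This expansion is unique, so $\theta_F$ depends only on the isomorphism type of $F$. By the Hammersley–Clifford theorem [6], $\theta_F=0$ unless $F$ is a clique of $H_V$.

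For adjacent $e,f$, the conditional log odds ratio is
$$\Delta_{ef}(x)=\sum_{F\ni e,f}\theta_F\prod_{g\in F\setminus\{e,f\}}x_g .$$
It is not identically zero, and it depends only on the common neighbours of $e$ and $f$. For consecutive vertices of our induced path, these common neighbours are all off the path.

Given the values off the path, the law on the path is proportional to $\prod_iQ_i(x_{e_{i-1}},x_{e_i})$. Here $Q_i$ is a positive $2\times2$ matrix with log odds ratio $\Delta_{e_{i-1}e_i}(x)$. The joint table of the ends is proportional to $Q_1\cdots Q_k$. If all these log odds ratios are nonzero, the product is nonsingular and the ends are dependent. So it suffices to find one $x$ making them all nonzero.

**The graph $L_n^c$.** After relabelling, $e_0=12$, $e_1=34$ and $e_2=15$. Every later $e_i$ meets both $e_0$ and $e_1$. So the path uses only the nodes $1,\dots,5$.

Here $\Delta_{ef}$ is a fixed isomorphism-invariant function $\psi$ of the graph induced on the nodes outside $e\cup f$. Choose a graph $y$ on $\{5,\dots,n\}$ with $\psi(y)\ne0$. Extend it by giving each of the nodes $1,\dots,4$ the same neighbours in $\{6,\dots,n\}$ as node $5$. Then every consecutive pair has log odds ratio $\psi(y)$.

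**The graph $L_n$.** Label the nodes by $\mathbb Z_n$ so that $e_i=\{i,i+1\}$, with $k\le n-2$. The cliques of $L_n$ are stars and triangles, as in Frank and Strauss [3]. Let $\theta_j$ be the coefficient of a $j$-star and $\tau$ that of a triangle.

We use only graphs $x$ containing none of the dyads $\{i,i+1\}$, $0\le i\le n-2$. For such $x$,
$$\Delta_{e_{i-1}e_i}(x)=\alpha(\deg_x i)+\tau\,x_{\{i-1,i+1\}},\qquad \alpha(d)=\sum_{j\ge2}\theta_j\binom d{j-2}.$$

Suppose $\tau=0$. Then $\alpha(d)\ne0$ for some $0\le d\le n-3$. Let $x$ contain all dyads with cyclic difference in $\{2,\dots,\lfloor d/2\rfloor+1\}$. If $d$ is odd, also add $\{i,i+h\}$ for $1\le i\le h$, where $h=\lfloor n/2\rfloor$. These dyads are new, because $(d+1)/2<h$. All nodes $1,\dots,n-1$ now have degree $d$, as required.

Suppose $\tau\ne0$. Put $\delta=2$ if $n\ge5$, and $\delta=1$ if $n=4$. Consider three choices of $x$.

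| Graph $x$ | Log odds ratios along the path |
|---|---|
| empty | $\alpha(0)$ |
| all dyads of cyclic difference $2$ | $\alpha(\delta)+\tau$ |
| the cycle through the even nodes $0,2,4,\dots$ in order (the single dyad $\{0,2\}$ if $n=4$) | $\alpha(0)+\tau$ at odd $i$, and $\alpha(\delta)$ at even $i$ |

If the first two choices both fail, then $\alpha(0)=0$ and $\alpha(\delta)=-\tau$. The third then gives the nonzero values $\pm\tau$. ∎

**Proof of Theorem 3(b).** By positivity and (F1), $\mathcal U(H_V)\subseteq\mathcal J$. Suppose $u\perp v\mid C$ although some $u$–$v$ path avoids $C$. A shortest such path is induced. Upward stability makes its ends independent given all dyads off the path, contradicting Lemma 12. ∎

## 5. Sharpness

**Example 1: transitivity is not enough in Theorem 2.** Let $V$ be the ordered pairs of distinct nodes, $n\ge4$, as for directed networks. Take all lines $(i,j)-(j,i)$ and all arcs $(i,j)\leftrightarrow(i,k)$. This graph is $S_n$-invariant, and every inner section of a walk is a collider.

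The vertices $(1,2)$ and $(3,4)$ are separated given $\emptyset$, since every walk between them has at least two arcs. They are connected given $(1,3)$. So the model is not upward-stable.

The vertices $(2,1)$ and $(3,1)$ are connected given $\emptyset$. Given $(1,2)$, a connecting walk must begin with an arc to some $(2,k)$, $k\ne1$, and the section there blocks it. So the model is not downward-stable.

**Example 2: dotted lines must be excluded in Theorem 2.** On $\mathbb Z_{11}$, join consecutive elements by both an arc and a dotted line. The rotation group is primitive. The vertices $0$ and $4$ are connected given $\emptyset$, and also given all other vertices.

They are separated given $\{2,9\}$. Indeed, a walk from $0$ to $4$ contains $1,2,3$ or $10,9,8$ as consecutive inner vertices. If the outer two are non-colliders, their incident edges on the walk are dotted. The middle vertex is then a non-collider and blocks the walk. So the model has neither stability property.

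For the next example, let $Z\in\{\pm1\}^V$ have density $2^{-|V|}\sum_Fm_F\prod_{e\in F}z_e$, with $m_\emptyset=1$. Conditioning on $Z_C\equiv1$ shows that $u\perp v\mid C$ implies
$$a_{uv}a_\emptyset=a_ua_v,\qquad\text{where } a_E=\sum_{F\subseteq C}m_{F\cup E}. \tag{3}$$
For disjoint dyads, write $C_{ij,kl}=\{ik,il,jk,jl\}$.

**Example 3: stability cannot be dropped from Theorem 3(c).** Let $n\ge5$, and let $m_F$ depend only on the isomorphism type of $F$. For $F$ spanning at most four nodes, use the moments of the Ising model on $L_4$ with small $\beta>0$. Treat the other $m_F$ as small free parameters. This gives a strictly positive exchangeable network whose four-node marginals have model $\mathcal U(L_4)$.

If $Cuv$ spans at least five nodes, the difference of the two sides of (3) is affine in $m_{Cuv}$, with slope $a_\emptyset>0$. So a generic choice of the free parameters violates all these equations. The only nontrivial independences are then $ij\perp kl\mid C_{ij,kl}$.

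Intersection, composition and singleton-transitivity hold vacuously. Neither stability property holds, so by Theorem 1 the network is faithful to no mixed graph.

**Example 4: Theorem 3(b) fails for general finite-valued networks.** Define $\mathcal J_0$ by declaring $A\perp B\mid C$ iff all $a\in A$ and $b\in B$ are disjoint and satisfy $C_{a,b}\subseteq C$. This is the model of [12, Example 2], where the existence of a corresponding distribution was left open.

It is clearly compositional and upward-stable. It satisfies intersection because every dyad of $C_{a,b}$ meets $a$. For $n\ge5$ it has skeleton $L_n$, but $12\perp34\mid C_{12,34}$ belongs to neither $\mathcal U(L_n)$ nor $\mathcal B(L_n)$. So it is not graphical.

To realize it, attach an independent fair bit to each path with two or three edges in the complete graph on the nodes. Let $W_e$ list the bits of the paths containing $e$. Let $\rho$ be an independent uniform permutation of the nodes, and put
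$$Y_e=\rho(e),\qquad X_e=(Y_e,W_{\rho(e)}).$$
The network $X$ is exchangeable. The entropy of $X_F$, in bits, is that of $Y_F$ plus the number of these paths having an edge in $F$. Hence
$$I(X_A;X_B\mid X_C)=I(Y_A;Y_B\mid Y_C)+\#\{\text{paths with edges in }A\text{ and in }B\text{, but none in }C\}.$$
For nonempty $A,B$, the last term vanishes exactly when $A\perp B\mid C$ lies in $\mathcal J_0$. In that case $Y_C$ determines $Y_A$, because $\rho(ik)\cap\rho(il)=\{\rho(i)\}$. So the first term vanishes too, and $X$ has model $\mathcal J_0$.

I do not know whether, for binary networks, positivity in Theorem 3(b) can be weakened to intersection.

## 6. Proof of Theorem 4

**$\Lambda$ is an interval.** Suppose $\Lambda\neq\emptyset$. Let $t=\max\Lambda$ and $R=\{3,\dots,t+2\}$. For bounded measurable $g$, exchangeability gives
$$h_g:=E[g(X_1)\mid X_R]=E[g(X_2)\mid X_R].$$
Since $X_1\perp X_2\mid X_R$, for every $C\subseteq R$ we have
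$$\operatorname{Cov}\big(g(X_1),g'(X_2)\mid X_C\big)=\operatorname{Cov}(h_g,h_{g'}\mid X_C).$$
For $g'=g$ the right side is a conditional variance. So $X_1\perp X_2\mid X_C$ holds iff every $h_g$ is almost surely a function of $X_C$. This condition persists when $C$ grows inside $R$. Hence $\Lambda$ is an interval.

**The discrete case.** Suppose the state space is countable and $t\ge1$. Put $m=t+2$, and let $\Omega$ be the support of $(X_1,\dots,X_m)$. For $x\in\Omega$, let $\mu_x$ be the law of $X_1$ given $X_i=x_i$ for $2\le i\le m$.

For each $j\neq1$, conditional independence shows that $\mu_x$ depends only on the coordinates other than $1$ and $j$. So $\mu_x$ is unchanged by the transpositions $(1\,j)$, and hence by all permutations of $x$. It is therefore the conditional law of any one coordinate given the others. It is also unchanged when one coordinate is altered within $\Omega$.

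Since $\mu_x(x_1)>0$, we can replace $x_2,\dots,x_m$ by $x_1$, one at a time, without leaving $\Omega$ or changing $\mu_x$. Thus $\mu_x$ is a function of $x_1$ alone, and by symmetry also a function of $x_3$ alone. Each $h_g=\int g\,d\mu_X$ is then a function of $X_3$. So $1\in\Lambda$.

**Realizations.** For $-1\le t\le n-2$, take the density
$$2^{-n}\Big(1+\varepsilon\sum_{|F|\ge t+3}\ \prod_{i\in F}z_i\Big)$$
on $\{\pm1\}^n$, with small $\varepsilon>0$. Any $t+2$ coordinates are independent. If $|C|>t$, then in (3) we have $a_{uv}\ge\varepsilon$, $a_\emptyset\ge1$ and $a_ua_v=O(\varepsilon^2)$, so (3) fails. Thus $\Lambda=\{0,\dots,t\}$, which is empty for $t=-1$.

For $1\le s\le n-2$, let $f$ be a polynomial of degree less than $s$ with independent standard Gaussian coefficients. Let the $U_i$ be independent uniform variables on $[0,1]$, independent of $f$. Put $X_i=(U_i,f(U_i))$. If $|C|\ge s$, then $X_C$ determines $f$, so $X_1\perp X_2\mid X_C$.

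If $|C|<s$, the covariance of $f(U_1)$ and $f(U_2)$ given $X_C,U_1,U_2$ is $\sum_jq_j(U_1)q_j(U_2)$. Here $(q_j)$ is an orthonormal basis, for the coefficient inner product, of the nonzero space of polynomials of degree less than $s$ vanishing on $U_C$. This is a nonzero polynomial in $(U_1,U_2)$, so it is almost surely nonzero. By weak union, $X_1\not\perp X_2\mid X_C$.

Thus $\Lambda=\{s,\dots,n-2\}$. For $s=1$ there is also a discrete realization: let all $X_i$ equal one fair bit.

Finally, pairing two independent exchangeable vectors coordinatewise intersects their sets $\Lambda$. This realizes every interval $\{s,\dots,t\}$, with a finite state space when $s\le1$. There are $\binom n2$ nonempty intervals, and $2n-3$ of them have $s\le1$. Adding the empty set gives the stated counts. ∎
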